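\documentclass{ws-procs9x6}

\begin{document}

\title{Neutrality in a Color Superconductor: Exact Fermi momenta and the size of the tadpoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\abstracts{It is shown that the logarithm $\ln(\mu/\phi)\sim1/g$ in the known gluon and photon
tadpoles of the 2SC phase cancels against the particle-hole asymmetry of the gap function.
The effective color and electric chemical potentials are thus of order $\phi^2/\mu$ instead of
$\phi^2/(g\mu)$. Their coefficients are computed in the two-loop approximation that underlies the
weak coupling gap equation. To all orders, neutrality is shown to imply a sum rule which for two
flavors fixes the Fermi momenta of the unpaired quarks. Their gauge independence follows without
any assumption on mass shell singularities in the Nielsen identity.}

\section{Introduction}
A diquark condensate carries color, and in QCD neutrality is restored by a constant gluon field
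$\tilde A_0^a$, which plays the role of a chemical potential.\cite{GR,Kry,DR}
For the 2SC phase at weak coupling and zero temperature the known results for this field
($N_f=2$) and for its electromagnetic counterpart are\cite{GR,DR,G1}
\begin{equation}
  g\tilde A_0^8\simeq-\sqrt6\,\pi^2\frac{\phi^2}{g\mu},\qquad
  e\tilde A_0\sim\frac{\phi^2}{\mu}\ln\frac{\phi}{2\mu}, \label{old}
\end{equation}
where $\phi$ is the gap. Both contain the large logarithm $\ln(\mu/\phi)\simeq3\pi^2/(\sqrt2g)$.
It also appears in the Ginzburg-Landau theory,\cite{Iida} and gluon loops were found not to
change it.\cite{G2} However, Eq.~(\ref{old}) was derived with a constant gap function, and
Ref.~\refcite{GR} left open the possibility of cancellations.

We find that the logarithm cancels. In the two-loop approximation of Ref.~\refcite{DR}, but with
the solution of the gap equation in place of a constant gap, the gluon field and the electron
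chemical potential $\mu_e=-e\tilde A_0$ are
\begin{equation}
  g\tilde A_0^8=-\frac{\sqrt3\,(3\pi^2+28)}{32N_f}\,\frac{\phi^2}{\mu},\qquad
  \mu_e=\frac73\,\frac{\phi^2}{\mu}\quad(N_f=3), \label{new}
\end{equation}
up to relative corrections $\mathcal O(g)$. (Powers of $\ln g$ are not shown in error terms.)
This is derived in Secs.~3, 4 and 6 by differentiating the condensation pressure. The connection
between the pairing-induced charge and the density dependence of the pairing is familiar from
electronic superconductors.\cite{KK}

Since $\tilde A_0^a$ is in general gauge dependent, we also consider the observable which it
affects, the Fermi momentum of the unpaired quarks. The formal proof that dispersion laws are gauge
independent\cite{GR,G1} assumes that the kernel $\delta X$ of the Nielsen identity is regular on
the mass shell, which is problematic in covariant gauges.\cite{G1,Hou} For the Fermi momenta of the
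two-flavor phase we remove this assumption in Sec.~2, and determine them exactly in terms of the
densities. In Sec.~5 this gives their shift due to pairing at next-to-leading order, again without
a factor $1/g$.

\section{Gauge independence of the Fermi momenta}
We adapt the frequency shift argument of Luttinger and Ward,\cite{LW} which has been applied to
paired systems with an unbroken $U(1)$ in Ref.~\refcite{SY} and to quark matter in
Ref.~\refcite{Lutt}. The additional point here is that the unbroken charge has a color part, which
is also carried by gluons. The argument is formal in the usual sense: it holds to all orders of
the skeleton expansion, with a gauge invariant regulator that leaves the frequencies unrestricted.

Consider a homogeneous, isotropic phase at $T=0$, in a linear gauge which respects global color
symmetry. The pressure is the stationary value of the 2PI functional\cite{CJT}
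\begin{equation}
  P=\frac12\sum_\alpha\eta_\alpha\mathrm{Tr}\ln G_\alpha^{-1}+R[\mu_f,\tilde A_0;G]. \label{2pi}
\end{equation}
The $G_\alpha$ are the quark, gluon and ghost propagators, with conjugate fields included as in the
Nambu-Gor'kov basis, and $\eta_\alpha=+1$ ($-1$) for anticommuting (commuting) fields. $R$ contains
the terms $\mathrm{Tr}(G_0^{-1}G-1)$ and the 2PI diagrams. The flavor densities are
$n_f=\partial R/\partial\mu_f$, and color neutrality is the field equation
$\partial R/\partial\tilde A_0^a=0$.

Let $\tilde Q=Y+t$ leave the condensate and $\tilde A_0$ invariant, where $Y=\mathrm{diag}(y_f)$
acts on flavor and $t$ is a diagonal color generator. The propagators split into blocks
$G_{\alpha z}$ with $\tilde Q$ charge $z$. We perform the transformation
\begin{eqnarray}
  &&G_{\alpha z}(\omega,p)\to G_{\alpha z}(\omega+z\lambda,p),\nonumber\\
  &&\mu_f\to\mu_f+i\lambda y_f,\qquad g\tilde A_0\to g\tilde A_0+i\lambda t, \label{shift}
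\end{eqnarray}
where $\omega$ is the Euclidean frequency. Every vertex conserves $\tilde Q$, so the shifted
frequencies can be used as integration variables. In the gauge invariant part of the action
frequencies occur only in the combination $i\omega+\mu_f+g\tilde A_0$ (for gluons without $\mu_f$,
and with $\tilde A_0$ in the adjoint representation). Hence $R$ is unchanged, except that
$\omega\to\omega-z\lambda$ in the gauge fixing function. This is a change of gauge. It does not
affect the stationary value of $P$,\cite{Nielsen} and therefore its explicit contribution to $R$
vanishes at first order. Only the Nielsen identity without external legs is needed for this step.

At first order in $\lambda$ the shift of $\tilde A_0$ drops out by color neutrality, and we are
left with $i\lambda\sum_fy_fn_f+\delta_GR=0$. Stationarity with respect to $G$ equates $\delta_GR$
to minus the variation of the logarithms in Eq.~(\ref{2pi}). The blocks $z$ and $-z$ contribute
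equally, so that
\begin{eqnarray}
  &&\sum_fy_fn_f=\sum_\alpha\sum_{z>0}\eta_\alpha z\int\frac{d^3p}{(2\pi)^3}\,w_{\alpha z}(p),
  \nonumber\\
  &&w_{\alpha z}(p)=\int_{-\infty}^\infty\frac{d\omega}{2\pi i}\,
  \partial_\omega\ln\det G_{\alpha z}^{-1}(\omega,p).
\end{eqnarray}
For $\omega\to\pm\infty$ the determinants have the phases of the free ones, so the $w_{\alpha z}$
are winding numbers. We assume that for real $\omega$ the charged determinants have no zeros or
singularities except at the Fermi surfaces ($\omega=0$, $p=p_i$) of the unpaired species, and that
elsewhere they are continuously connected to their mean field forms. Physically this means that no
charged mode condenses; in particular we ignore secondary pairing of the ungapped quarks. The
winding numbers can then be read off from the mean field forms. An unpaired quark gives
$\frac12\mathrm{sgn}(p_i-p)$ per helicity, and its antiparticle adds $\frac12$. Gapped pairs, gluons
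and ghosts give zero. Thus
\begin{equation}
  \sum_fy_fn_f=\frac1{3\pi^2}\sum_iz_i\,p_i^3, \label{sum}
\end{equation}
where $i$ runs over the unpaired color-flavor species. The singularity at $p_i$ need not be a
simple pole, and its form may depend on the gauge.

In the 2SC phase with $N_f=2$ we may choose $y_u$ and $y_d$ freely, with
$t=-\frac12(y_u+y_d)\,\mathrm{diag}(1,1,-2)$. The blue quarks have $z_{ub}=2y_u+y_d$ and
$z_{db}=y_u+2y_d$, which are the charges of the nucleons.\cite{ABR} Eq.~(\ref{sum}) gives
\begin{equation}
  p_{ub}^3=\pi^2(2n_u-n_d),\qquad p_{db}^3=\pi^2(2n_d-n_u). \label{blue}
\end{equation}
The right hand sides are derivatives of the pressure, so both Fermi momenta are gauge independent.
No statement is made here about the dispersion laws at non-zero energy.

Electrons may be included as a further species. If $Y$ is the electric charge, the left hand side
of Eq.~(\ref{sum}) vanishes by the photon field equation. For the three-flavor 2SC phase this gives
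$p_{ub}^3=p_{sr}^3+p_e^3$ for any $m_s$, where $p_{sr}$ refers to the red and green strange quarks.
For the gapped CFL phase without charged meson condensates it gives $p_e=0$. The absence of
electrons,\cite{RW} known for a constant gap, therefore persists for frequency dependent self
energies. This supports the suspicion in Ref.~\refcite{NAW} that the electrons found there are an
artefact of the truncation.

\section{Condensation pressure with a color chemical potential}
We now take $N_f=2$ or $3$ massless flavors with a common chemical potential $\mu$, and pairing
between the red and green $u$ and $d$ quarks. The unbroken symmetry allows only $\tilde A_0^8$, and
we write
\begin{equation}
  \mu_r=\mu_g=\mu+\frac{\mu_c}3,\qquad\mu_b=\mu-\frac{2\mu_c}3,\qquad
  \mu_c=\frac{\sqrt3}2\,g\tilde A_0^8.
\end{equation}
Let $k_r$ and $k_b$ be the corresponding Fermi momenta in the normal phase, and let $P=P_N+P_\phi$.
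Color symmetry forbids a term linear in $\mu_c$ in the normal pressure $P_N$. The tadpole is
therefore determined by the condensation pressure $P_\phi$, which we need to first order in $\mu_c$.

We use Coulomb gauge and keep the two-loop quark-gluon diagram in $R$. Eliminating the gluon
propagator produces the term $-\frac12\mathrm{Tr}\ln(D_0^{-1}+\Pi)$, which we expand about the
normal phase. The term linear in $\Pi-\Pi_N$ is the exchange diagram with normal phase gluons. The
remainder is dominated by gluon frequencies $|\nu|\lesssim\phi$ and momenta $q^3\lesssim m^2\phi$,
where $m\sim g\mu$ is the Debye mass (cf.\ Ref.~\refcite{R01}). It is of the order of this phase
space volume, $m^2\phi^2\sim g^2P_\phi$, and can be dropped. For $|\nu|\ll q$ the magnetic and
electric propagators are
\begin{equation}
  D_M^a=\frac1{q^2+\pi m_a^2|\nu|/(4q)},\qquad D_E^a=\frac1{q^2+m_a^2}.
\end{equation}
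The gluons $a=1,2,3,8$ couple each Fermi surface to itself, so that
\begin{equation}
  m_1^2=m_2^2=m_3^2=\frac{N_fg^2}{2\pi^2}k_r^2,\qquad
  m_8^2=\frac{N_fg^2}{2\pi^2}\,\frac{k_r^2+2k_b^2}3. \label{masses}
\end{equation}

The normal and anomalous propagators of the paired quarks are $G_r=-(iZ\omega+\xi)/N$ and
$F=\Phi/N$, with $\xi=k-k_r$ and $N=Z^2\omega^2+\xi^2+\Phi^2$. One-gluon exchange between momenta
${\bf k}$ and ${\bf p}={\bf k}-{\bf q}$ carries the spin factors\cite{gap}
$1-(\hat{\bf k}\cdot\hat{\bf q})(\hat{\bf p}\cdot\hat{\bf q})$ for magnetic and
$\frac12(1+\hat{\bf k}\cdot\hat{\bf p})$ for electric gluons. With $d^3p=2\pi(p/k)\,q\,dq\,dp$ and
$K=(k+p)/2$, the gap equation and the self energy become
\begin{eqnarray}
  \Phi(\omega,k)&=&\frac{g^2}{8\pi^3k^2}\sum_aC_a\int d\omega'dp\,(W_M^a+W_E^a)F(\omega',p),
  \label{gapeq}\\
  \Sigma_r(\omega,k)&=&\frac{g^2}{8\pi^3k^2}\sum_{a,j}|T^a_{rj}|^2\int d\omega'dp\,
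  (W_M^a-W_E^a)G_j(\omega',p), \label{self}
\end{eqnarray}
where $\nu=\omega-\omega'$ and
\begin{eqnarray}
  W_M^a&=&\int_{|k-p|}^{2K}dq\,q\left(K^2+\frac{q^2}4\right)
  \left(1-\frac{(k-p)^2}{q^2}\right)D_M^a,\nonumber\\
  W_E^a&=&\int_{|k-p|}^{2K}dq\,q\left(K^2-\frac{q^2}4\right)D_E^a.
\end{eqnarray}
The non-zero color factors in Eq.~(\ref{gapeq}) are $C_1=C_2=C_3=\frac14$ and $C_8=-\frac1{12}$. In
Eq.~(\ref{self}) the total weight $\frac43$ consists of $\frac56$ for red or green intermediate
quarks and $\frac12$ for blue ones. The kernels are even in $k-p$. For $|\nu|,|k-p|\ll m$, with
$|k-p|^3\ll m^2|\nu|$, they are
\begin{equation}
  W_M^a=K^2\left[\frac13\ln\frac{32K^3}{\pi m_a^2|\nu|}+\frac12\right],\qquad
  W_E^a=K^2\left[\ln\frac{2K}{m_a}-\frac12\right]. \label{W}
\end{equation}

We put $k$ and $p$ on their Fermi surfaces in the kernels. Then $K=k_r$, except for a blue
intermediate quark, where $K^2=k_rk_b+\mathcal O(\mu_c^2)$. Define $\Delta=\Phi/Z$,
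$\tan\theta=\Delta/|\omega|$ and $\bar g^2=g^2/(18\pi^2)$. The radial integrals are
$\int d\xi\,F=\pi\sin\theta$ and $\int d\xi\,G_r=-i\pi\,\mathrm{sgn}(\omega)\cos\theta$, and
Eq.~(\ref{gapeq}) turns into
\begin{equation}
  Z\Delta(\omega)=\frac{\bar g^2}2\int_0d\omega'\ln\frac{\Lambda^2}{|\omega^2-\omega'^2|}
  \sin\theta(\omega'),\quad
  \Lambda=\frac{256}\pi\,\frac{k_r^6\,m_8^{5/8}}{m_1^{45/8}}. \label{eli}
\end{equation}
The exponents arise from $m_a^{-5}$ with the weights $\frac98$ and $-\frac18$. Frequency integrals
are cut off at $\omega\sim m$. Eq.~(\ref{self}) with $\cos\theta\to1$ gives
\begin{equation}
  Z(\omega)=1+2\bar g^2\zeta\ln\frac M\omega,\qquad\zeta=\frac58+\frac38\,\frac{k_b}{k_r},
  \label{Z}
\end{equation}
with $M\sim m$. At $\mu_c=0$ these are the standard equations.\cite{gap,sub} With
$x=\ln(\Lambda/\omega)$, their leading order solution for $\phi\lesssim\omega\lesssim m$ is
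\begin{equation}
  \Delta=\phi\sin(\bar gx),\qquad\bar g\ln(\Lambda/\phi)=\pi/2. \label{sol}
\end{equation}

The pressure is reduced in the same way. Its one-loop terms give, for each of the four paired
species and up to a constant,
\begin{equation}
  \frac{k_r^2}{2\pi^2}\int\frac{d\xi\,d\omega}{2\pi}
  \left[\ln N-2\,\frac{Z(Z-1)\omega^2+\Phi^2}N\right]
  =\frac{k_r^2}{\pi^2}\int_0d\omega\,\omega\cos\theta.
\end{equation}
The exchange term is quadratic in the propagators, with derivatives given by Eqs.~(\ref{gapeq})
and (\ref{self}). Hence $P_\phi$ is the stationary value of
\begin{eqnarray}
  P_\phi[\theta]&=&\frac{2k_r^2}{\pi^2}\bigg[-2\int_0d\omega\,\omega Z(\omega)(1-\cos\theta)
  \nonumber\\
  &&\qquad+\frac{\bar g^2}2\int_0d\omega\,d\omega'\ln\frac{\Lambda^2}{|\omega^2-\omega'^2|}
  \sin\theta\sin\theta'\bigg]. \label{func}
\end{eqnarray}
We have omitted a term $\bar g^2(1-\cos\theta)(1-\cos\theta')$ from the normal exchange. Its
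integral converges at $\omega,\omega'\sim\phi$ and is of relative order $g^2$. Inserting
Eq.~(\ref{eli}), with $E=\sqrt{\omega^2+\Delta^2}$, we get
\begin{equation}
  P_\phi=\frac{2k_r^2}{\pi^2}\int_0d\omega\,Z\,\frac{(E-\omega)^2}E
  =\frac{k_r^2\phi^2}{\pi^2}\left[1+\frac g{3\sqrt2}+\mathcal O(g^2)\right]. \label{cond}
\end{equation}
Here the integral is dominated by $\omega\sim\phi$, where $\Delta=\phi$ and $Z=1+\pi\bar g$ up to
$\mathcal O(g^2)$. The analogous $\mathcal O(g)$ term at finite isospin density was found in
Ref.~\refcite{Fuji}.

Because Eq.~(\ref{func}) is stationary, we only have to differentiate its explicit parameters. From
Eq.~(\ref{sol}) we have, at leading order,
\begin{eqnarray}
  &&\bar g\int_0d\omega\sin\theta=\bar g\int dx\,\Delta=\phi, \label{I1}\\
  &&4\bar g^2\int_0d\omega\,\omega(1-\cos\theta)\ln\frac M\omega
  =2\phi^2\int_0^{\pi/2}\!du\,u\sin^2u=\frac{\pi^2+4}8\,\phi^2.\quad
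\end{eqnarray}
The derivative with respect to $\ln M$ is of relative order $g$. Thus
$d\ln P_\phi=2\,d\ln k_r+2\,d\ln\Lambda-\frac14(\pi^2+4)\,d\zeta$, or
\begin{eqnarray}
  d\ln P_\phi&=&14\,d\ln k_r-\frac{45}4\,d\ln m_1+\frac54\,d\ln m_8\nonumber\\
  &&-\frac{3(\pi^2+4)}{32}\,d\ln\frac{k_b}{k_r}. \label{master}
\end{eqnarray}
No coefficient is of order $1/g$. The reason is that both terms in Eq.~(\ref{func}) are
proportional to $k_r^2$. For a contact interaction the second term would scale as $k_r^4$, and the
derivative would contain $\ln(\mu/\phi)$.

It remains to check that the neglected terms stay small after differentiation. At leading order in
the expansion about the Fermi surface the functional is invariant under
$(\omega,\xi,\mu_c)\to-(\omega,\xi,\mu_c)$. A term linear in $\mu_c$ must therefore come with a
factor $1/\mu$, and ratios such as $\mu_c/\phi$ or $\mu_c/m$ cannot occur alone. The individual
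corrections are as follows.

(i) Terms linear in $\xi/\mu$ in the measure and in the kernels drop out of $P_\phi$ by symmetric
integration. The remaining momentum dependence of the kernels is suppressed by powers of
$\omega/m$.

(ii) For $\omega\gtrsim m$, where Eq.~(\ref{W}) fails and antiparticles enter, $\Delta$ is only
$\mathcal O(g\phi)$ by Eq.~(\ref{sol}). This region changes $\ln P_\phi$ by $\mathcal O(g^2)$.

(iii) The parts of $\Sigma_r$ without a large logarithm change $Z$, the Fermi velocity and
$k_r/\mu_r$ by $\mathcal O(g^2)$. Since $\int dx\,\Delta^2=\pi\phi^2/(4\bar g)$, they change
$\ln P_\phi$ by at most $\mathcal O(g)$.

(iv) The gluons $a=4,\ldots,7$ enter only through $\Sigma_r$. Their mass affects only $M$. They also
feel $\mu_c$ directly, through $i\nu\to i\nu\pm\mu_c$ in the free propagator and in the energy
denominators of $\Pi$. The resulting term linear in $\mu_c$ is odd in $\nu$, so it contributes to
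the part of $\Sigma_r$ that is even in $\omega$, and not to $Z$. At $\omega=0$ this is a shift of
$k_r$ by $\mathcal O(g^2\mu_c)$, and the rest is of order $g^2\mu_c(\omega/m)^{2/3}$.

The coefficients in Eq.~(\ref{master}) are therefore accurate up to $\mathcal O(g)$.

\section{Color neutrality and the 2SC gluon tadpole}
In units of $\mu_c/\mu$, the quantities $\ln k_r$, $\ln m_1$, $\ln m_8$ and $\ln(k_b/k_r)$ change by
$\frac13$, $\frac13$, $-\frac13$ and $-1$. Eq.~(\ref{master}) then gives
\begin{equation}
  \frac{\partial P_\phi}{\partial\mu_c}=\kappa\,\frac{\mu\phi^2}{\pi^2},\qquad
  \kappa=\frac12+\frac{3(\pi^2+4)}{32}=\frac{3\pi^2+28}{32}\simeq1.80.
\end{equation}
The tadpole is
\begin{equation}
  \frac{\partial P}{\partial A_0^a}\bigg|_{A=0}
  =\delta^{a8}\,\frac{\sqrt3\,(3\pi^2+28)}{64\pi^2}\,g\mu\phi^2,
\end{equation}
whereas the result of Refs.~\refcite{GR} and \refcite{DR} is $\delta^{a8}\sqrt6\,\mu\phi^2$ in this
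convention. The eighth gluon has the same Debye mass as in the normal phase,\cite{R00} which
corresponds to a term $N_f\mu^2\mu_c^2/(3\pi^2)$ in $P$. The field equation
$\partial P/\partial\mu_c=0$ yields
\begin{equation}
  \mu_c=-\frac{3\kappa}{2N_f}\,\frac{\phi^2}\mu, \label{muc}
\end{equation}
which is the first result in Eq.~(\ref{new}). For $N_f=2$ the coefficient is $-1.35$, to be
compared with $-20.9/g$ from Eq.~(\ref{old}).

The cancellation of the logarithm can also be seen directly in the one-loop diagram. For this check
we set $Z=1$ and keep the gluon propagator fixed. The excess density of the paired quarks is
\begin{eqnarray}
  \delta n&=&\frac4{\pi^2}\int dk\,k^2\int\frac{d\omega}{2\pi}
  \left[\frac\xi{\omega^2+\xi^2}-\frac\xi{\omega^2+\xi^2+\Phi^2}\right]\nonumber\\
  &\simeq&\frac{4k_r}{\pi^2}\int_0d\omega
  \left[2(E-\omega)+\frac{k_r\Phi\,\partial_k\Phi}E\right]. \label{dn}
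\end{eqnarray}
The integrand of the first line is odd in $\xi$ at leading order, so in the second line we have
expanded both $k^2$ and $\Phi^2$ to first order in $\xi$. For constant $\Phi$ only the first term
is present. It behaves as $\phi^2/\omega$ and reproduces Eq.~(\ref{old}). However, by
Eqs.~(\ref{gapeq}) and (\ref{W}) the gap function depends on $k$ through
$(K^2/k^2)\ln(K^6/\ldots)$. Using Eq.~(\ref{I1}), its slope at the Fermi surface is
\begin{equation}
  k_r\,\partial_k\Phi=-\Phi+3\bar g\phi.
\end{equation}
The term $-\Phi$ removes the logarithm, since $2(E-\omega)-\Phi^2/E=(E-\omega)^2/E$. We obtain
\begin{equation}
  \delta n=\frac{4k_r}{\pi^2}\left(\frac12+3\right)\phi^2=\frac{14\,k_r\phi^2}{\pi^2},
\end{equation}
in agreement with the first coefficient in Eq.~(\ref{master}). The other coefficients describe the
effects of the gluon and quark self energies, which contribute at the same order.

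We emphasize that the value of $\kappa$ belongs to the two-loop approximation. A higher diagram
that changed the kernel by a relative amount $g^2\ln(\mu/\phi)$ would modify the prefactor of the
gap. It could then modify $\kappa$ as well, though not the order of magnitude in Eq.~(\ref{muc}).
Vertex corrections have been found not to contribute to the prefactor at $\mu_c=0$,\cite{BLR} but
we have not examined the $\mu_c$ dependence of higher diagrams. The result of the next section does
not depend on the prefactor.

\section{Fermi momentum of the blue quarks}
For $N_f=2$ and $n_u=n_d$, Eq.~(\ref{blue}) reads $p_F^3=\frac12\pi^2\,dP/d\mu$. The same relation
holds in the normal phase, with Fermi momentum $p_N=\mu[1+\mathcal O(g^2)]$. At fixed $\mu$ pairing
therefore shifts the Fermi surface by $(\pi^2/6p_N^2)\,dP_\phi/d\mu$.

In massless QCD one has $P_\phi=\mu^4h(g(\mu))$, where\cite{Son}
$\ln h=-3\sqrt2\,\pi^2/g+\mathcal O(\ln g)$. With $\mu\,dg/d\mu=-29g^3/(48\pi^2)$ this gives
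\begin{equation}
  \mu\frac{dP_\phi}{d\mu}=4P_\phi\left[1-\frac{29g}{32\sqrt2}+\mathcal O(g^2)\right].
\end{equation}
Together with Eq.~(\ref{cond}) we find the gauge independent result
\begin{equation}
  p_F-p_N=\frac{2\phi^2}{3\mu}\left[1-\frac{55g}{96\sqrt2}+\mathcal O(g^2)\right]. \label{pf}
\end{equation}
The gluon field of Eq.~(\ref{old}) would instead move the blue Fermi surface by
$\sqrt2\,\pi^2\phi^2/(g\mu)$, which is excluded by Eq.~(\ref{pf}).

The leading term of Eq.~(\ref{pf}) also follows from Secs.~3 and 4. The gluon field shifts $p_F$ by
$-\frac23\mu_c=\frac12\kappa\,\phi^2/\mu$. In addition, pairing changes the self energy of the blue
quarks, and thereby their density by $\partial P_\phi/\partial k_b$. From Eqs.~(\ref{masses}) and
(\ref{master}) we get $\partial\ln P_\phi/\partial\ln k_b=\frac43-\kappa$, which corresponds to a
further shift $\frac12(\frac43-\kappa)\,\phi^2/\mu$. In the sum $\kappa$ drops out and
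$2\phi^2/(3\mu)$ remains.

\section{Electric neutrality and the photon tadpole}
As in Ref.~\refcite{G1} we consider the 2SC solution for $m_s=0$, with three flavors, and we neglect
photon exchange because $e\ll g$. The chemical potentials of the quarks are shifted by $-Q_f\mu_e$.
By the symmetry between $u$ and $d$, the term linear in $\mu_e$ involves only their average, so that
$d\ln k_r=d\ln k_b=-\mu_e/(6\mu)$. In Eq.~(\ref{masses}) the factors $N_fk^2$ are replaced by sums
over flavors. These do not change at first order, since $\sum_fQ_f=0$. Eq.~(\ref{master}) therefore
gives $d\ln P_\phi=-\frac73\mu_e/\mu$.

For the quadratic terms we use the fact that gapped quarks respond only to the average chemical
potential of a pair. The coefficient of $\mu^2\mu_e^2/(2\pi^2)$ receives $4\cdot\frac1{36}$ from the
paired quarks, $\frac49+\frac19$ from the blue $u$ and $d$, and $3\cdot\frac19$ from the strange
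quarks, which adds up to one. The mixed term $\mu_e\mu_c$ vanishes, and the electron pressure is
negligible. Thus
\begin{equation}
  P=P\big|_{\mu_e=\mu_c=0}+\frac{\mu^2}{2\pi^2}\left(\mu_e^2+2\mu_c^2\right)
  +\frac{\mu\phi^2}{\pi^2}\left(\kappa\mu_c-\frac73\mu_e\right),
\end{equation}
and neutrality requires
\begin{equation}
  \mu_e=\frac73\,\frac{\phi^2}\mu,\qquad\mu_c=-\frac{3\pi^2+28}{64}\,\frac{\phi^2}\mu.
\end{equation}
If only the factor $k_r^2$ in Eq.~(\ref{cond}) is differentiated, one recovers the model result
$\mu_e=-\mu_c=\phi^2/(3\mu)$.\cite{models} The electron chemical potential in QCD is seven times
larger, because $\phi\propto k_r^6/m^5$. This ratio is independent of $\kappa$ and of any numerical
factor in the gap.

\begin{thebibliography}{99}
\bibitem{GR} A. Gerhold and A. Rebhan, {\it Phys. Rev.} {\bf D68}, 011502 (2003).
\bibitem{Kry} A. Kryjevski, {\it Phys. Rev.} {\bf D68}, 074008 (2003).
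\bibitem{DR} D. D. Dietrich and D. H. Rischke, {\it Prog. Part. Nucl. Phys.} {\bf 53}, 305 (2004).
\bibitem{G1} A. Gerhold, hep-ph/0408224.
\bibitem{Iida} K. Iida and G. Baym, hep-ph/0011229; K. Iida, T. Matsuura, M. Tachibana and
T. Hatsuda, hep-ph/0411356.
\bibitem{G2} A. Gerhold, hep-ph/0411086.
\bibitem{KK} D. van der Marel, {\it Physica} {\bf C165}, 35 (1990); D. I. Khomskii and
F. V. Kusmartsev, {\it Phys. Rev.} {\bf B46}, 14245 (1992).
\bibitem{Hou} D. Hou, Q. Wang and D. H. Rischke, hep-ph/0401152.
\bibitem{LW} J. M. Luttinger and J. C. Ward, {\it Phys. Rev.} {\bf 118}, 1417 (1960);
J. M. Luttinger, {\it Phys. Rev.} {\bf 119}, 1153 (1960).
\bibitem{SY} S. Sachdev and K. Yang, cond-mat/0602032.
\bibitem{Lutt} D. Nickel, J. Wambach and R. Alkofer, hep-ph/0603163; T. Sch\"afer, hep-ph/0608240.
\bibitem{CJT} J. M. Cornwall, R. Jackiw and E. Tomboulis, {\it Phys. Rev.} {\bf D10}, 2428 (1974).
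\bibitem{Nielsen} N. K. Nielsen, {\it Nucl. Phys.} {\bf B101}, 173 (1975); R. Kobes, G. Kunstatter
and A. Rebhan, {\it Nucl. Phys.} {\bf B355}, 1 (1991).
\bibitem{ABR} M. G. Alford, J. Berges and K. Rajagopal, {\it Nucl. Phys.} {\bf B558}, 219 (1999).
\bibitem{RW} K. Rajagopal and F. Wilczek, {\it Phys. Rev. Lett.} {\bf 86}, 3492 (2001).
\bibitem{NAW} D. Nickel, R. Alkofer and J. Wambach, arXiv:0802.3187.
\bibitem{R01} D. H. Rischke, {\it Phys. Rev.} {\bf D64}, 094003 (2001).
\bibitem{gap} T. Sch\"afer and F. Wilczek, {\it Phys. Rev.} {\bf D60}, 114033 (1999);
R. D. Pisarski and D. H. Rischke, {\it Phys. Rev.} {\bf D61}, 074017 (2000).
\bibitem{sub} W. E. Brown, J. T. Liu and H.-c. Ren, {\it Phys. Rev.} {\bf D61}, 114012 (2000);
Q. Wang and D. H. Rischke, {\it Phys. Rev.} {\bf D65}, 054005 (2002).
\bibitem{Fuji} Y. Fujimoto, arXiv:2312.11443.
\bibitem{R00} D. H. Rischke, {\it Phys. Rev.} {\bf D62}, 034007 (2000).
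\bibitem{BLR} W. E. Brown, J. T. Liu and H.-c. Ren, {\it Phys. Rev.} {\bf D62}, 054013 (2000).
\bibitem{Son} D. T. Son, {\it Phys. Rev.} {\bf D59}, 094019 (1999).
\bibitem{models} A. W. Steiner, S. Reddy and M. Prakash, {\it Phys. Rev.} {\bf D66}, 094007 (2002);
J. O. Andersen and M. P. N{\o}dtvedt, arXiv:2602.18256.
\end{thebibliography}

\end{document}
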